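# The lower endpoint of thrust at high multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper I determine how fast the smallest thrust of $N$ particles approaches its isotropic value. The gap is $N^{-3/2+o(1)}$ in three spatial dimensions, and $N^{-d/(d-1)+o(1)}$ in $d$ dimensions.

## 1 Introduction

Thrust [1, 2] is one of the oldest tools for testing QCD in $e^+e^-$ collisions. For three-momenta $p_1,\dots,p_N$ that sum to zero it reads

$$T=\max_{|n|=1}\frac{\sum_i|p_i\cdot n|}{\sum_i|p_i|}\,.\tag{1}$$

Laenen's lecture notes [3] describe its range, from $1/2$ for a spherical event to $1$ for two narrow jets. They also derive the leading-order distribution, which stops at $T=2/3$. Each further order in $\alpha_s$ allows one more parton and moves this endpoint towards $1/2$. It is natural to ask how quickly it gets there.

One might expect that thrust is minimized by spreading the particles as evenly as possible. The best such spreading makes the ratio in (1) equal to $1/2$ in every direction up to an error of order $N^{-5/4}$. However, thrust only sees the *maximum* of this ratio. We shall exploit this to reach the power $N^{-3/2}$, up to an arbitrarily small loss in the exponent, and show that no higher power is possible.

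The paper is organized as follows. Section 2 recalls what is known, states the result and derives the lower bound. Sections 3 and 4 construct the events that give the upper bound, which is the main new step. Section 5 contains two applications, and Section 6 the conclusions. Two Fourier estimates are collected in an appendix.

## 2 Thrust and isotropy

### 2.1 The endpoint

It costs nothing to work in $d\ge2$ spatial dimensions. Let $\langle\cdot\rangle$ denote the average over the unit vector $n$, and put $\mu_d=\langle|u\cdot n|\rangle$ for a unit vector $u$, so that $\mu_3=1/2$. Then

$$f(n)=\sum_i|p_i\cdot n|\,,\qquad T=\mu_d\,\frac{\max f}{\langle f\rangle}\,.\tag{2}$$

We write $T_N$ for the minimum of $T$ over all events with $N$ particles and zero total momentum. A collinear splitting does not change $T$, so we may equally allow at most $N$ particles.

In three dimensions $T_3=2/3$ and $T_4=1/\sqrt3$. Aglietti, Ferrera, Ju and Miao [4] estimated $T_N$ numerically up to $N=14$. Cacciari [5] improved these values, extended them to $N=20$, and found an algebraic expression for the five-particle value, guided by the numerical optimum.

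For large $N$ the closest work is in convex geometry. The function $f$ is the support function of the *zonotope* $\sum_i[-p_i,p_i]$, and (2) is the ratio of its circumradius to its mean width, up to a constant. This ratio was studied by Joós and Lángi [6], and for equal $|p_i|$ by Ambrus and Nietert [7].

Completing work of Bourgain and Lindenstrauss [8] and Matoušek [9], Siegel [10] proved that $N$ vectors suffice to make $f$ constant up to a relative error $O(N^{-(d+2)/(2d-2)})$. Bourgain, Lindenstrauss and Milman [11] had shown that this rate cannot be improved. It implies $T_N-\frac12=O(N^{-5/4})$ for $d=3$, which is the best published upper bound that I know.

Our result is the following.

**Theorem.** *For every $d\ge2$ and $\eta>0$ there are positive constants $c_d$ and $C_{d,\eta}$ such that, for all $N\ge2$,*

$$c_d\,N^{-\frac{d}{d-1}}\;\le\;T_N-\mu_d\;\le\;C_{d,\eta}\,N^{-\frac{d}{d-1}+\eta}\,.\tag{3}$$

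*In three dimensions one has, explicitly,*

$$T_N^2\;\ge\;\frac14+\frac{4\sqrt2}{3\pi^{3/2}}\,N^{-3/2}\,.\tag{4}$$

The exponent in (3) exceeds $(d+2)/(2d-2)$ for every $d\ge3$. The proof does not use the results just quoted.

### 2.2 The lower bound

Here we adapt the power series method that Bilyk and Brauchart [12] used for sums of distances on the sphere. Write $p_i=x_iu_i$, with unit vectors $u_i$ and energy fractions normalized to $\sum_ix_i=1$. The vector

$$P(n)=\sum_i\mathrm{sgn}(p_i\cdot n)\,p_i$$

satisfies $|P|\le f(P/|P|)\le T$ whenever it is non-zero. The average of $\mathrm{sgn}(u\cdot n)\,\mathrm{sgn}(u'\cdot n)$ is $\frac2\pi\arcsin(u\cdot u')$. Expanding $\arcsin t=\sum_{l\ge1}a_lt^{2l-1}$ we find

$$T^2\ge\langle|P|^2\rangle=\frac2\pi\sum_{l\ge1}a_lQ_l\,,\qquad Q_l=\sum_{i,j}x_ix_j(u_i\cdot u_j)^{2l}\,.\tag{5}$$

By Wallis' inequality the coefficients obey

$$a_l=\frac{4^{1-l}}{2l-1}\binom{2l-2}{l-1}\ge\frac{1}{2\sqrt\pi}\,\big(l-\tfrac12\big)^{-3/2}.$$

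For the isotropic distribution $P(n)=\mu_dn$, and $Q_l$ is replaced by $\bar Q_l=\langle(u\cdot n)^{2l}\rangle$. Hence $\frac2\pi\sum_la_l\bar Q_l=\mu_d^2$.

There are two lower bounds on $Q_l$. The difference $Q_l-\bar Q_l$ is the squared norm of the tensor $\sum_ix_iu_i^{\otimes2l}-\langle n^{\otimes2l}\rangle$, so $Q_l\ge\bar Q_l$ [13]. Keeping only the terms $i=j$ gives $Q_l\ge1/N$. Therefore

$$T^2-\mu_d^2\ge\frac2\pi\sum_{l\ge1}a_l\Big(\frac1N-\bar Q_l\Big)_+\,,\tag{6}$$

where $y_+=\max(y,0)$. Since $\bar Q_l=O(l^{-(d-1)/2})$, the bracket exceeds $1/(2N)$ for $l\ge CN^{2/(d-1)}$. These terms give the lower bound in (3).

For $d=3$ we have $\bar Q_l=1/(2l+1)$. Comparing the $l$-th term with an integral over $[l-\frac12,l+\frac12]$, we see that the right hand side of (6) is at least

$$\pi^{-3/2}\int_{N/2}^\infty dy\;y^{-3/2}\Big(\frac1N-\frac1{2y}\Big)=\frac{4\sqrt2}{3\pi^{3/2}}\,N^{-3/2},$$

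which is (4).

## 3 Events on a lattice

According to (2) we need an event for which $f$ is nearly constant, apart from dips of small total volume. The dips may be deep, but there must be no comparable peaks.

Lattices are a natural starting point. Their errors are concentrated near special directions, a fact used by Beck and Chen [14] for half-plane discrepancy. Moreover, a weight with positive Fourier transform gives a Poisson sum of definite sign, as in the bounds on sphere packings [15].

### 3.1 The sign of the lattice error

To a compactly supported weight $w$ on $\mathbb R^d$ and a lattice spacing $\delta$ we attach

$$F_0[w](n)=\int dv\,w(v)\,|v\cdot n|\,,\qquad F_\delta[w](n)=\delta^d\sum_{v\in\delta\mathbb Z^d}w(v)\,|v\cdot n|\,.$$

If $w\ge0$, then $F_\delta[w]$ is the function $f$ of the momenta $\delta^dw(v)\,v$. If $w$ is spherically symmetric, then $F_0[w]$ is independent of $n$. For smooth $w$, Poisson summation gives

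$$(F_\delta-F_0)\big[w\,e^{2\pi i\gamma\cdot v}\big](n)=\sum_{\ell\in\mathbb Z^d\setminus\{0\}}A_w(\ell/\delta+\gamma,n)\,,\tag{7}$$

where

$$A_w(\xi,n)=\int dv\,w(v)\,|v\cdot n|\,e^{2\pi i\xi\cdot v}.$$

The sum converges absolutely, by the estimates in the appendix.

Let us now fix $\varphi=h*h$, where $h\ge0$ is a non-zero, smooth, spherically symmetric function supported in $|v|\le1/8$. Then $\varphi\ge0$, and its Fourier transform $\hat\varphi=\hat h^2$ is non-negative as well. On the unit ball $\hat\varphi$ is bounded below by a positive constant.

From $|y|=\frac1{2\pi^2}\int dt\,t^{-2}(1-\cos2\pi ty)$ we obtain

$$A_\varphi(\xi,n)=\frac1{2\pi^2}\int\frac{dt}{t^2}\Big[\hat\varphi(\xi)-\tfrac12\hat\varphi(\xi+tn)-\tfrac12\hat\varphi(\xi-tn)\Big].$$

Take $|\xi|\ge4$. The region $|t|\le1$ is controlled by the second derivatives of $\hat\varphi$ near $\xi$. These, and $\hat\varphi(\xi)$ itself, decrease faster than any power of $|\xi|$. Thus, for every $M$,

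$$A_\varphi(\xi,n)=-S(\xi,n)+O(|\xi|^{-M})\,,\qquad S(\xi,n)=\frac1{2\pi^2}\int_{|t|\ge1}\frac{dt}{t^2}\,\hat\varphi(\xi+tn)\ge0\,.\tag{8}$$

Each Fourier mode therefore produces a dip. Writing $\xi_\perp$ for the part of $\xi$ orthogonal to $n$, we have

$$\langle S(\xi,\cdot)\rangle\le C|\xi|^{-d-1}\,,\qquad S(\xi,n)\ge c\,|\xi|^{-2}\quad\text{if }|\xi_\perp|\le\tfrac12\,.\tag{9}$$

The first bound holds because the average is a constant times $\int_{|y|\ge1}dy\,|y|^{-d-1}\hat\varphi(\xi+y)$. For the second, keep only the range $|t+\xi\cdot n|\le1/2$, on which $|\xi+tn|\le1$.

The weight $\varphi$ by itself uses of order $\delta^{-d}$ particles and has a mean error of order $\delta^{d+1}$. This is not yet enough. We shall discard all but a fraction of about $\delta$ of the lattice points, at the price of a factor $1/\delta$ in the error.

### 3.2 Thinning the lattice

Fix an integer $q\ge2$, which will be large at the end, and put

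$$\nu=dq\,,\qquad J=\nu q\,.$$

Choose unit vectors $e_0,\dots,e_{\nu-1}$ such that any $d$ of them are linearly independent, and extend them to all integers $j$ by $e_{j+\nu}=e_j$. By compactness there is a number $0<b\le1/2$ such that, for every unit vector $u$, at most $d-1$ of the first $\nu$ vectors have $|e_j\cdot u|<2b$.

Next, choose a finite smooth partition of unity $\sum_\alpha W_\alpha(u)=1$ on the sphere. We take $W_\alpha\ge0$, with supports of diameter at most $b$, and call these supports *sectors*. Pick a point $u_\alpha$ in each sector and define

$$G_\alpha=\{\,0\le j<J:\ |e_j\cdot u_\alpha|\ge2b\,\}\,.$$

For $j\in G_\alpha$ we have $|e_j\cdot u|\ge b$ throughout the sector. At most $(d-1)q=\nu-q$ of the integers $0\le j<J$ are missing from $G_\alpha$.

The only large parameter is a real number $B$. In terms of it we set

$$\Lambda=B^\nu,\qquad\delta=B^{-J}=\Lambda^{-q},\qquad D=\frac{bB}{16}\,,\qquad k_j=B^je_j\,.\tag{10}$$

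We call $j$ the *level* of the wave vector $k_j$. Note that $k_j/\Lambda=k_{j-\nu}$, so that a dilation by $\Lambda$ merely shifts the levels.

From here on, constants $c,C$ may depend on $d$, $q$ and the fixed functions, but not on $B$ or $n$. A quantity is *negligible* if it is $O(B^{-M})$ for every $M$, uniformly in $n$. It remains so when multiplied by a fixed power of $B$, such as $\Lambda$ or $1/\delta$.

Let $\kappa$ be the convolution square of a smooth, even, non-negative function supported in $[-\frac12,\frac12]$, normalized to $\kappa(0)=1$. Define the periodic function

$$K(y)=\sum_{s\in\mathbb Z}\kappa(s/D)\,e^{2\pi isy}=D\sum_{m\in\mathbb Z}\hat\kappa\big(D(y+m)\big)\,.$$

Its Fourier coefficients are non-negative and vanish for $|s|>D$. With $\|y\|$ the distance to the nearest integer, we have for large $B$

$$0\le K(y)\le K(0)\le B\,,\qquad K(y)\le C_MD\,(1+D\|y\|)^{-M}.\tag{11}$$

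For a finite set $I$ of levels we form the Riesz-type product

$$\rho_I(v)=\prod_{j\in I}K(k_j\cdot v)=\sum_s\kappa_s\,e^{2\pi i\gamma(s)\cdot v}.\tag{12}$$

The sum runs over strings of integer *digits* $|s_j|\le D$, $j\in I$, and

$$\gamma(s)=\sum_js_jk_j\,,\qquad\kappa_s=\prod_j\kappa(s_j/D)\ge0\,,\qquad\sum_s\kappa_s=\rho_I(0)\le B^{|I|}.$$

The digits below a given level $j$ contribute little to $\gamma(s)$, because

$$\Big|\sum_{i<j}s_ik_i\Big|\le\frac{DB^j}{B-1}\le\frac b8\,B^j.\tag{13}$$

In particular, if the highest non-zero digit of $s$ lies at a level in $G_\alpha$, then

$$|\gamma(s)\cdot u|\ge b/2\qquad\text{for all $u$ in sector $\alpha$.}\tag{14}$$

### 3.3 The core of the event

Let $\rho$ be the product (12) over all levels $0\le j<J$, so that $\rho\le\rho(0)\le1/\delta$. We call the weight $\varphi\rho$ the *core*.

By (13), the vectors $\xi=\ell/\delta+\gamma(s)$ with $\ell\ne0$ have length at least $|\ell|/(2\delta)$. Equations (7) and (8) then give

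$$F_\delta[\varphi\rho]=F_0[\varphi\rho]-V+\text{negligible}\,,\qquad V(n)=\sum_{\ell\ne0}\sum_s\kappa_s\,S\big(\ell/\delta+\gamma(s),n\big)\,.\tag{15}$$

From (8) and (9),

$$V\ge0\,,\qquad\langle V\rangle\le C\rho(0)\,\delta^{d+1}\le C\delta^d.\tag{16}$$

This is the size of error that we are after. But the core is no longer spherically symmetric, and $F_0[\varphi\rho]$ depends on $n$. We now turn to this problem.

## 4 Cancelling the anisotropy

Let us first describe the idea. We surround the core by a *halo* of particles, placed on the same lattice at a much larger radius $R$. The halo fills in the angular distribution of the core to a constant.

The halo has lattice errors of its own, of either sign. Since the $k_j$ are self-similar, these occur in the same directions as the dips in $V$. They are suppressed by $1/R^2$, and so they fit inside those dips.

### 4.1 The halo

Choose a smooth function $\chi\ge0$, supported in $[\frac12,2]$, with $\sum_{m\in\mathbb Z}\chi(2^mt)=1$ for $t>0$. Let $\sigma$ run over the powers of two with $\delta\le\sigma\le1$. We split $\varphi$ into shells and sectors,

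$$\varphi_{\sigma\alpha}(v)=\varphi(v)\,\chi(|v|/\sigma)\,W_\alpha(v/|v|)\,.$$

These pieces add up to $\varphi$, except in the ball $|v|\le2\delta$. Since $\rho\le1/\delta$, we have

$$F_0[\varphi\rho]=\sum_{\sigma,\alpha}F_0[\varphi_{\sigma\alpha}\rho]+O(\delta^d)\,.\tag{17}$$

For each $\sigma$, let $r\ge1$ be the integer for which $R=\Lambda^r\sigma$ satisfies $\Lambda\le R<\Lambda^2$. Note that $\Lambda^r\le\Lambda^2/\delta$ is bounded by a fixed power of $B$. We move each piece out to radius $R$ by defining

$$w_{\sigma\alpha}(v)=\Lambda^{-r(d+1)}\,\varphi_{\sigma\alpha}(v/\Lambda^r)\,.$$

This function is supported in $R/2\le|v|\le2R$, within sector $\alpha$. Its derivatives obey

$$|\partial^\beta w_{\sigma\alpha}|\le C_\beta\,\sigma^{d+1}R^{-d-1-|\beta|},\tag{18}$$

with constants independent of $\sigma$.

By self-similarity $\rho(v/\Lambda^r)=\rho_{I_\sigma}(v)$, where $I_\sigma=\{-r\nu\le j<J-r\nu\}$. A change of variables gives

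$$F_0[w_{\sigma\alpha}]=F_0[\varphi_{\sigma\alpha}]\,,\qquad F_0[w_{\sigma\alpha}\,\rho_{I_\sigma}]=F_0[\varphi_{\sigma\alpha}\,\rho]\,.\tag{19}$$

Now let $E=I_\sigma\setminus G_\alpha$. This set contains at most $r\nu$ negative levels and at most $\nu-q$ others. By (11),

$$\rho_E\le H_\sigma\equiv\Lambda^{r+1}B^{-q}.$$

It is important that $H_\sigma$ does not depend on the sector. The halo consists of the weights

$$\Phi_{\sigma\alpha}=w_{\sigma\alpha}\;\rho_{G_\alpha}\,\big(H_\sigma-\rho_E\big)\;\ge\;0\,.\tag{20}$$

In the next two subsections we consider one such piece at a time, and drop the labels on $\Phi$, $w$, $G$ and $I$.

### 4.2 The continuum part

Because $G$ and $E$ are disjoint with union $G\cup I$, we have $\rho_G\rho_E=\rho_I\,\rho_{G\setminus I}$. Hence

$$\Phi=w\,(H_\sigma-\rho_I)+w\,\big[H_\sigma(\rho_G-1)-\rho_I(\rho_{G\setminus I}-1)\big]\,.\tag{21}$$

Every level of $G\setminus I$ lies above every level of $I$, and $\kappa(0)=1$. Therefore each term in the expansion of the square bracket has its highest non-zero digit in $G$, and its wave vector $\gamma$ satisfies (14).

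In polar coordinates such a term contributes

$$A_w(\gamma,n)=\int d\Omega_u\,|u\cdot n|\int_0^\infty dt\;t^d\,w(tu)\,e^{2\pi it\,\gamma\cdot u}.$$

Integrating by parts $M$ times in $t$, and using (14) and (18), we find that this is $O(R^{-M})$. The coefficients of all these terms add up to at most a fixed power of $B$, so the square bracket makes a negligible contribution to $F_0[\Phi]$. With (19) we obtain

$$F_0[\Phi_{\sigma\alpha}]=H_\sigma F_0[\varphi_{\sigma\alpha}]-F_0[\varphi_{\sigma\alpha}\rho]+\text{negligible}\,.$$

There are $O(\ln B)$ pieces. When we sum over them, the second term cancels the core by (17). For the total weight

$$\Psi=\varphi\rho+\sum_{\sigma,\alpha}\Phi_{\sigma\alpha}\ge0$$

this leaves

$$F_0[\Psi]=Z+O(\delta^d)\,,\qquad Z=\sum_\sigma H_\sigma\int dv\,\varphi(v)\,\chi(|v|/\sigma)\,|v\cdot n|\,.\tag{22}$$

The weights in $Z$ are spherically symmetric, so $Z$ is independent of $n$. Since $H_\sigma\ge1$, we also have $Z\ge c>0$.

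### 4.3 The lattice part

Next we compare $F_\delta[\Phi]$ with $F_0[\Phi]$. Let $s$ denote the digits at levels $0\le j<J$ and $s'$ those at negative levels, with absent digits set to zero. Write

$$\rho_G\,(H_\sigma-\rho_E)=\sum_{s,s'}g(s,s')\,e^{2\pi i[\gamma(s)+\gamma(s')]\cdot v}.$$

The coefficients of $\rho_G$ equal $\kappa_s$ or zero, and have $s'=0$. Those of $\rho_G\rho_E$ equal $\kappa_s\kappa_{s'}$ or zero. It follows that

$$\sum_{s'}|g(s,s')|\le(H_\sigma+B^{r\nu})\,\kappa_s\le2H_\sigma\,\kappa_s\,.\tag{23}$$

By (7), the lattice error is the sum of $g(s,s')\,A_w(\xi+\gamma(s'),n)$ over $\ell\ne0$, $s$ and $s'$. Here $\xi=\ell/\delta+\gamma(s)$ runs over precisely the vectors that occur in $V$, while $|\gamma(s')|\le1/8$ by (13). We use the estimate (A.1), with $a=\sigma^{d+1}$, and distinguish two cases.

If $|\xi_\perp|\le1/2$, then (A.1) and (9) give

$$|A_w(\xi+\gamma(s'),n)|\le C\sigma^{d+1}R^{-2}|\xi|^{-2}\le C\sigma^{d+1}R^{-2}\,S(\xi,n)\,.$$

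If $|\xi_\perp|>1/2$, then the transverse part of $\xi+\gamma(s')$ has length at least $|\xi_\perp|/2$. In this case (A.1) gives the bound

$$C_MR^{-M}\,|\xi|^{-2}\,(1+|\xi_\perp|)^{-M}.$$

By (A.2) and (23), the sum of all terms of this second kind is negligible.

Collecting the terms of the first kind with (23), we arrive at

$$\big|F_\delta[\Phi]-F_0[\Phi]\big|\le C\,\sigma^{d+1}H_\sigma R^{-2}\;V+\text{negligible}\,.$$

The coefficient is small. Indeed $H_\sigma=(R/\sigma)\Lambda B^{-q}$ and $R\ge\Lambda$, so that

$$\sigma^{d+1}H_\sigma R^{-2}\le\sigma^dB^{-q}.$$

After summing over $\sigma$ and $\alpha$, the lattice error of the entire halo is at most $CB^{-q}\,V(n)$, up to a negligible term. For large $B$ the coefficient $CB^{-q}$ is below one. Together with (15) and (22) this shows that, for every $n$,

$$Z-2V(n)-C\delta^d\;\le\;F_\delta[\Psi](n)\;\le\;Z+C\delta^d.\tag{24}$$

### 4.4 Counting the particles

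It remains to show that few lattice points matter. Put $L=B^{1/q}$. We keep a lattice point $v$ only if $|v|\le2\Lambda^2$ and, for at least one $\alpha$,

$$\|k_j\cdot v\|\le L/D\qquad\text{for all }j\in G_\alpha\,.\tag{25}$$

Every term of $\Psi$, including the core, contains a factor $\rho_{G_\alpha}$ for some $\alpha$. At a discarded point in the support of $\Psi$, each term therefore contains a factor $K=O(DL^{-M})$, by (11). The other factors and the number of such points are bounded by fixed powers of $B$. Discarding these points thus changes $F_\delta[\Psi]$ negligibly, and (24) continues to hold.

To count the points that satisfy (25) for a given $\alpha$, surround each by a cube of side $\delta$. Since $|k_j|\,\delta\le1/B$, for large $B$ these disjoint cubes lie in the region

$$|v|\le3\Lambda^2,\qquad\|k_j\cdot v\|\le2L/D\quad\text{for all }j\in G_\alpha\,.\tag{26}$$

Consider a line parallel to $u_\alpha$. On it, the condition at level $j$ is periodic, with a period between $B^{-j}$ and $B^{-j}/(2b)$. In each period it selects one interval, which covers a fraction

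$$\theta=\frac{4L}{D}=\frac{64L}{bB}<1\,.$$

Such an interval is longer than the period of every higher level in $G_\alpha$.

Any interval of length $\lambda$, longer than a given period, meets selected intervals of that level with total length at most $3\theta\lambda$. We start from an interval of length $6\Lambda^2$ and impose the conditions in increasing order of $j$. This shows that the line meets (26) in a set of length at most $6\Lambda^2(3\theta)^{|G_\alpha|}$.

Now $J-\nu\le|G_\alpha|\le J$ and $L^J=\Lambda$, so that

$$(3\theta)^{|G_\alpha|}\le C\,L^JB^{-J+\nu}=C\Lambda^2\delta\,.$$

The volume of (26) is therefore at most $C\Lambda^{2d+2}\delta$. Dividing by $\delta^d$ and summing over the sectors, we find that the number of points kept is at most

$$C\,\delta^{-(d-1)}\Lambda^{2d+2}=C\,\delta^{-(d-1)-(2d+2)/q}.\tag{27}$$

Finally, we replace each momentum $p=\delta^d\Psi(v)\,v$ by the pair $\pm p/2$. This enforces momentum conservation, leaves $f$ unchanged, and doubles the count. By (2), (16) and (24), the thrust of the resulting event obeys

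$$T\le\mu_d\,\frac{Z+C\delta^d}{Z-C\delta^d}\le\mu_d+C'\delta^d.$$

For large $N$ we choose $B$ such that twice the bound (27) equals $N$. Then

$$T_N-\mu_d\le C\,N^{-d/[\,d-1+(2d+2)/q\,]}.$$

Taking $q$ large enough for the given $\eta$, and enlarging the constant to cover small $N$, we obtain the upper bound in (3). This completes the proof of the theorem.

## 5 Some applications

In this section we return to $d=3$.

### 5.1 The reach of fixed-order calculations

At order $\alpha_s^k$ the final state has at most $k+2$ partons, so the thrust distribution vanishes for $T<T_{k+2}$. By (3), the interval above $1/2$ that is kinematically closed at this order has width $k^{-3/2+o(1)}$. The bound (4) holds at every order. It shows, for example, that $T\le0.501$ requires at least 49 partons.

We can compare (4) with the smallest values that Cacciari found by numerical optimization [5].

| $N$ | 5 | 10 | 15 | 20 |
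|---|---|---|---|---|
| Lower bound (4) on $T_N$ | 0.5294 | 0.5105 | 0.5057 | 0.5037 |
| Smallest $T$ in Ref. [5] | 0.5460 | 0.5147 | 0.5075 | 0.5060 |
| $N^{3/2}(T-\frac12)$ for that value | 0.51 | 0.47 | 0.43 | 0.53 |

The last row suggests that the power $3/2$ sets in early. Our construction does not establish this, since its constants are far too large to be useful at such multiplicities.

### 5.2 Minimal thrust versus isotropy

Ref. [5] observed that configurations of minimum thrust are often less isotropic than one would expect. We can now show that at high multiplicity this is unavoidable.

Normalize $\sum_i|p_i|=1$, so that $\max f=T$ and $\langle f\rangle=1/2$. For unit vectors with $u\cdot u'=t$ one has

$$\big\langle|u\cdot n|\,|u'\cdot n|\big\rangle=\frac2{3\pi}\Big(\sqrt{1-t^2}+t\arcsin t\Big)=\frac2{3\pi}\Big(1+\sum_{l\ge1}\frac{a_l}{2l}\,t^{2l}\Big).$$

The argument of Section 2.2 then reproduces the mean square bound of Ref. [11],

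$$\big\langle(f-\tfrac12)^2\big\rangle\ge\frac1{3\pi}\sum_{l\ge1}\frac{a_l}{l}\Big(\frac1N-\frac1{2l+1}\Big)_+\ge c\,N^{-5/2}.$$

Averaging the inequality $(T-f)(f-\min f)\ge0$, we find for every $N$-particle event

$$\big(T-\tfrac12\big)\big(\tfrac12-\min f\big)\ge c\,N^{-5/2}.\tag{28}$$

For an event with $T=T_N$, equations (3) and (28) imply

$$\tfrac12-\min f\ge c_\eta\,N^{-1-\eta}\qquad\text{for every }\eta>0\,.$$

By contrast, the most isotropic events have $|f-\frac12|=O(N^{-5/4})$ in all directions [10]. For large $N$, therefore, no event of minimal thrust is among the most isotropic ones.

## 6 Conclusions

We have seen that the lower endpoint of thrust approaches $1/2$ as $N^{-3/2+o(1)}$, and we have found the corresponding exponent $d/(d-1)$ in every dimension. In geometric terms, this is the optimal exponent with which zonotopes with $N$ generators, contained in a ball, can approach its mean width. For $d\ge3$ it is larger than the optimal exponent for approximating the ball in all directions at once.

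Two questions remain open here. I do not know whether $\eta$ can be set to zero in (3) for $d\ge3$. The construction also makes essential use of unequal energies, and does not settle the problem for particles of equal energy.

## Appendix A: Conventions and useful formulae

We use $\hat w(\xi)=\int dv\,w(v)\,e^{-2\pi i\xi\cdot v}$ and $\xi_\perp=\xi-(\xi\cdot n)\,n$.

### Decay of the lattice error

Let $w$ be smooth and supported in $|v|\le2R$, with $|\partial^\beta w|\le C_\beta\,a\,R^{-d-1-|\beta|}$ for all $\beta$. Then, for every $M$,

$$|A_w(\xi,n)|\le C_M\,a\,(R|\xi|)^{-2}\,(1+R|\xi_\perp|)^{-M}.\tag{A.1}$$

By rescaling it suffices to take $a=R=1$. Apply to $w(v)\,|v\cdot n|$ at most two derivatives along $n$, and any fixed number of derivatives orthogonal to $n$. The result is a measure of bounded total variation, uniformly in $n$, because the second derivative of $|y|$ is twice the Dirac measure. Its Fourier transform is therefore bounded. Writing $|\xi|^2=(\xi\cdot n)^2+|\xi_\perp|^2$, we obtain (A.1).

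### Sums over the dual lattice

Let $\delta\le1$, $|\gamma|\le1/(2\delta)$ and $\xi=\ell/\delta+\gamma$. Then, uniformly in $\delta$, $\gamma$ and $n$,

$$\sum_{\ell\ne0}|\xi|^{-2}\,(1+|\xi_\perp|)^{-d}\le C\,.\tag{A.2}$$

To see this, label the coordinates such that $|n_1|\ge1/\sqrt d$. For fixed $\ell_1$, the points $\xi_\perp$ lie in a space of dimension $d-1$ and are at least $1/\sqrt d$ apart. The sum of $(1+|\xi_\perp|)^{-d}$ over them is thus bounded. Since $|\xi|^{-2}\le4/\max(1,\ell_1^2)$, the remaining sum over $\ell_1$ converges.

Equations (A.1) and (A.2) show that the series in (7) converges absolutely. It is the Fourier series of a continuous periodic function, so Poisson's formula holds pointwise.
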